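\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\R}{{\mathbb R}}
\newcommand{\T}{{\mathbb T}}
\newcommand{\eps}{{\varepsilon}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\cT}{{\mathcal T}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\dv}{div}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\numberwithin{equation}{section}
\numberwithin{theorem}{section}

\begin{document}

\title{On closed $C^1$ membranes that exist for all time in Minkowski space.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that near every closed hypersurface of $\R^{n+1}$, $n\geq 2$, and in particular near every closed surface in $\R^3$, there is an embedded, uniformly timelike relativistic membrane of class $C^1$ which exists for all positive time. In each of these dimensions we also construct closed $C^1$ membranes which are global in both time directions.
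\end{abstract}

\maketitle

\section{Introduction}

A relativistic membrane is a timelike hypersurface of Minkowski space which is a critical point of the area. Equip $\R^{n+2}$ with the product $\la\cdot,\cdot\ra$ of signature $(-,+,\dots,+)$, let $F=(F^0,\dots,F^{n+1})$ parametrize the hypersurface, and put $g_{ab}=\la\partial_aF,\partial_bF\ra$. The first variation of the area vanishes precisely when
\begin{equation}\label{eq:membrane}
\partial_a\big(\sqrt{|\det g|}\,g^{ab}\partial_bF\big)=0 .
\end{equation}
These $n+2$ equations express the local conservation of energy and momentum. They make sense in distributions for every timelike immersion of class $C^1$. For $n=2$ they describe the motion of a thin domain wall.

We are concerned with {\it closed} membranes, whose time slices are compact hypersurfaces of $\R^{n+1}$ without boundary. There are no closed minimal hypersurfaces in Euclidean space, and a closed hypersurface moving by mean curvature has a finite lifespan. Both facts follow from the maximum principle, which is unavailable for \eqref{eq:membrane}. Nevertheless, for $n=1$ every closed solution ceases to be a timelike immersion in finite time. This was observed by Hoppe \cite{Ho} and proved by Nguyen and Tian \cite{NT}, and it holds already for data of class $C^1$ \cite[Corollary 3.2]{JNO}.

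For $n\geq2$, small perturbations of a hyperplane are global \cite{Bre}, \cite{Lin}, while round spheres collapse; other singularities are described in \cite{EHHS}. Wong \cite{W} proved that a smooth axially symmetric closed membrane breaks down in at least one time direction. Noting that the known closed global solutions have codimension at least two, he asked whether there is one of codimension one, and suggested that there is not.

Here we answer this question in the class $C^1$. Closed global membranes exist for every $n\geq 2$, and they may have any shape. Given a closed embedded hypersurface $\Sigma\subset\R^{n+1}$, we find an embedded $C^1$ solution of \eqref{eq:membrane} which remains as close to $\Sigma$ as we please for all positive time, converges to $\Sigma$, and has speed bounded away from that of light. For certain $\Sigma$, among them a torus in $\R^3$, we find solutions which remain close to $\Sigma$ in both time directions. The precise statement is Theorem~\ref{thm:main}. Thus in the class $C^1$ breakdown is inevitable if and only if $n=1$. We stress that the initial data are produced by the construction, and that we obtain no regularity beyond $C^1$. For smooth membranes Wong's question is not decided here.

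That small wiggles lower the effective tension of a string goes back to Neu \cite{Neu}, and the resulting weak limits were studied in \cite{Bren}, \cite{BHNO}. The varifold solutions of Bellettini, Novaga and Orlandi \cite{BNO} are global objects, but they need not be immersed or timelike. Our scheme is modelled on the isometric embeddings of Nash and Kuiper \cite{Na}, \cite{Ku}; see \cite{Bou} for Lorentzian targets. Following \cite{DS}, convex integration has been applied to quasilinear wave systems on finite time intervals by Mao and Qu \cite{MQ}.

We split \eqref{eq:membrane} into a linear wave equation $\Box_\gamma F=0$ for an auxiliary metric $\gamma$, and the constraint $g=\gamma$. The first holds exactly at every stage, and the second is reached in the limit. The difficulty is that an oscillating solution of a wave equation cannot be cut off, nor polarized at will. In Section~2 we show that both can be done at the price of a uniformly small change of $\gamma$. In Section~3 we carry out the iteration and construct its starting points.

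\section{High frequency solutions of the wave equation}

Let $n\geq2$, let $(\Sigma,\kappa)$ be a closed connected Riemannian $n$-manifold, and put $M=I\times\Sigma$, with time coordinate $t$. We treat two cases at once:
\[
\text{(A)}\quad I\text{ is a half line }[T_0,\infty),\qquad\qquad\text{(B)}\quad I=\R .
\]
By a {\it metric} we mean a smooth Lorentzian metric $\gamma$ on $M$ with spacelike slices, which in case (B) equals $-dt^2+\kappa$ outside a compact set. With $\vol=dt\,\vol_\kappa$ we put
\[
h=\frac{\vol_\gamma}{\vol}\,\gamma^{-1},\qquad P_hw=\dv(h\,dw).
\]
In a frame of unit volume we have $\vol_\gamma/\vol=|\det h|^{1/(n-1)}$. So $h$ determines $\gamma$, and we use the two interchangeably. In local coordinates we absorb the density of $\vol$ into the components, and write $P_h=\partial_ah^{ab}\partial_b$.

A {\it pair} $(F,\gamma)$ consists of a metric and a smooth map $F:M\to\R^{n+2}$ with $P_hF=0$. A {\it modification} of it is a pair $(F',\gamma')$ with $\gamma'=\gamma$ outside a compact set and $F'=F$ for large $t$. Thus $F'$ is obtained from $\gamma'$ by solving the wave equation {\it backward} in time.

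It suffices to estimate $w=F'-F$ on compact time intervals. This is clear in case (A). In case (B) we have $w_{tt}=\Delta_\kappa w$ in the far past. Moreover $\int_\Sigma w_t=0$ there, because the fluxes of $h\,dF$ and $h'dF'$ through the slices are conserved, and agree for large $t$. Hence all Sobolev norms of $w$ in the far past are controlled by those on one slice.

We write $\T=\R/2\pi\mathbb Z$. For a function $G(p,\theta)$ on $M\times\T$, we let $\overline G$ be its mean in $\theta$, and $\widetilde G=G-\overline G$. A dot denotes the Euclidean product.

\subsection{Energy estimates}
Consider a chart $(t,x)$ in the interior of $M$, with $x$ scaled so that the metrics in question have speed of propagation less than one. Let
\[
C(R)=\{|t-t_0|<R,\ |x-x_0|<R\}.
\]
Suppose that on $C(20R)\cap\{|t-t_0|<3R\}$ we are given a function $u$, whose differential is close to a constant covector with nonzero spatial part, and a causal vector field $L$ with $Lt=1$, $Lu=0$. On the slice $t=t_0$ we complete $u$ to a coordinate system by $n-1$ linear functions $y$, which we then transport along $L$. With $v=t-t_0$ this gives coordinates $(u,v,y)$ in which $L=\partial_v$. They cover $\{|v|<3R,\ |x-x_0|<12R\}$. Capital indices refer to the variables $(v,y)$.

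We call the integral curves of $L$ {\it rays}. Let $K_R$ be the union of the segments $|v|\leq 2R$ of the rays through $\{v=0,\ |x-x_0|\leq3R\}$. Then $C(R)\subset K_R\subset C(6R)$, and for $|v|<3R$ the domain of influence of $K_R$ lies in $|x-x_0|\leq 10R$.

\begin{lemma}\label{lem:energy}
Let $h_\lambda=h+B_\lambda(p,\lambda u)$, where the $B_\lambda$ are supported in $K_R\times\T$ and bounded in $C^\infty$. Suppose that the $h_\lambda$ are metrics, uniformly for large $\lambda$, and that one of the following holds:
\begin{itemize}
\item[(S)] $B_\lambda du=0$, and $L$ is uniformly timelike for $h_\lambda$;
\item[(N)] $h_\lambda^{uu}=h_\lambda^{uy}=0$, $h^{uv}_\lambda>0$, and $\lambda B_\lambda^{uv}$ is bounded in $C^\infty$.
\end{itemize}
If $P_{h_\lambda}w=f$ is supported in $K_R$ and $w=0$ for large $t$, then for each $j$
\[
\|w\|_{C^j(M)}\leq C\lambda^N\|f\|_{C^N},
\]
with $C$ and $N$ independent of $\lambda$ and $f$.
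\end{lemma}

\begin{proof}
Let $Z$ stand for any of $\partial_v$, $\partial_y$, $\lambda^{-1}\partial_u$. Call a coefficient good if it and all its $Z$-derivatives are bounded uniformly in $\lambda$. For $|v|\leq 2R$ the function $w$ has compact support in $(u,y)$.

In case (N) put $\mu=(h_\lambda^{uv})^{1/2}$ and $z=\mu w$. We have
\[
\partial_u(\mu^2w_v)+\partial_v(\mu^2w_u)=2\mu(z_{uv}-\mu_{uv}w),
\]
and $\mu_{uv}$ is good. So the equation takes the form
\[
2z_{uv}+a^{AB}\partial_A\partial_Bz+a^A\partial_Az+az=f/\mu
\]
with good coefficients. Here $a^{vv}<0$. The block $(a^{y_iy_j})$ is positive definite, since the $dy_i$ are orthogonal to the null covector $du$ and independent of it. We multiply by $z_v$ and integrate in $(u,y)$. The first term drops out, and no other integration by parts in $u$ is needed. Hence
\[
E[z]=\int\big(-a^{vv}z_v^2+a^{y_iy_j}z_{y_i}z_{y_j}+z^2\big)\,du\,dy
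\quad\text{satisfies}\quad |\partial_vE|\leq C\big(E+\|f\|_{L^2}^2\big).
\]
Now apply $Z^\alpha$ to the equation. The first term has a constant coefficient. So the commutators are good multiples of $Z^\beta z$ and $\partial_AZ^\beta z$ with $|\beta|\leq|\alpha|$, and Gr\"onwall's lemma applies to $\sum_{|\alpha|\leq k}E[Z^\alpha z]$.

In case (S) the coefficients $h_\lambda^{ua}$ do not depend on $\lambda$, and $h_\lambda$ is positive definite on the span of $du,dy$. Dividing by $h^{uu}$ we obtain an equation with good coefficients, in which $w_{uu}$ has coefficient one. The usual energy identity for the multiplier $w_v$ involves no $u$-derivative of $B_\lambda$, and it controls all first derivatives of $w$. Every second derivative in a commutator with $Z^\alpha$ contains some $\partial_A$, so Gr\"onwall's lemma applies again.

Sobolev's inequality now gives the claim for $|v|\leq2R$. At earlier times the coefficients do not depend on $\lambda$.
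\end{proof}

Commuting with derivatives along the wave fronts is familiar from the study of impulsive gravitational waves \cite{LR}.

\subsection{Geometric optics}
We use expansions $F+\sum_{k\geq1}\lambda^{-k}F_k(p,\lambda u)$ as in \cite{Lax}, and set $F_0=F$. On functions of $(p,\theta)$, the operator $\partial_u$ is to be replaced by $\partial_u+\lambda\partial_\theta$. Then $P_h$ becomes
\[
\lambda^2h^{uu}\partial_\theta^2+\lambda\cT\partial_\theta+P_h,\qquad \cT G=h^{ub}\partial_bG+\partial_a(h^{au}G).
\]

\begin{lemma}\label{lem:S}
Let $(F,\gamma)$ be a pair. Let $B(p,\theta)$ be a smooth symmetric tensor supported in $K_R\times\T$, with $\overline B=0$ and $B\,du=0$. Suppose that for each $\theta$, $h+B$ is a metric for which $L$ is timelike. Then the modification with $h_\lambda=h+B(p,\lambda u)$ satisfies $F_\lambda-F=O(\lambda^{-1})$ in $C^1(M)$, and in $C^j(M\setminus K_R)$ for every $j$.
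\end{lemma}

\begin{proof}
We take $\widetilde F_1=0$, and must solve
\[
h^{uu}\partial_\theta^2F_{k+2}+\cT\partial_\theta F_{k+1}+P_{h+B}F_k=0,\qquad k\geq0 .
\]
The mean of this equation is $P_h\overline F_k=-\overline{P_B\widetilde F_k}$. This holds for $k=0$, and for $k\geq1$ we let $\overline F_k$ be its backward solution. Since $h^{uu}>0$, the equation then determines $\widetilde F_{k+2}$, with support in $K_R\times\T$. If we truncate the series late enough, the error is supported in $K_R$ and as small a power of $\lambda$ as we like in $C^N$. Lemma~\ref{lem:energy} removes it.
\end{proof}

From now on in this subsection $u$ is {\it eikonal}. By this we mean that $h(du,du)=0$, that $h(du,dt)>0$, and that $L$ is parallel to $h\,du$. The rays are then null geodesics, $h^{uu}=h^{uy}=0$, and with $m=h^{uv}>0$ we have
\[
\cT G=2\sqrt m\,\partial_v(\sqrt m\,G).
\]
We say that $F$ {\it spans} on an open interval $J$ if along each ray of $K_R$ the vectors $F_{vv}$, $v\in J$, span $\R^{n+2}$. In that case let $\chi(v)$ be smooth, positive on $J$ and zero elsewhere. The matrix $\mathcal G=\int\chi\,F_{vv}\otimes F_{vv}\,dv$ is invertible. In an equation $\cT G+\beta F_{vv}=f$, the choice
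\begin{equation}\label{eq:control}
\beta=-2\sqrt m\,\chi\,F_{vv}\cdot\mathcal G^{-1}z(u,y,\theta)
\end{equation}
adds the prescribed vector $z$ to the increment of $\sqrt m\,G$ across $J$. This is the Gramian of linear control theory, see \cite{Co}.

\begin{lemma}\label{lem:N}
Let $(F,\gamma)$ be a pair, and suppose that $F$ spans on $(R,2R)$. Let $\beta$ and $\Gamma$ be smooth functions of mean zero supported in $K_R\times\T$, with values in $\R$ and $\R^{n+2}$, such that
\begin{equation}\label{eq:transport}
\cT\Gamma+\beta F_{vv}=0 .
\end{equation}
Then for large $\lambda$ there are modifications with
\begin{equation}\label{eq:hlambda}
h_\lambda=h+b(p,\lambda u)\,L\otimes L+B_\lambda(p,\lambda u),\qquad b=\partial_\theta\beta,
\end{equation}
where $B_\lambda$ is supported in $K_R\times\T$ and tends to zero in $C^\infty$. For $v\leq R$ we have $h_\lambda=h$ outside the projection of $\supp\beta$. The difference $F_\lambda-F-\lambda^{-1}\Gamma(p,\lambda u)$ is $O(\lambda^{-1})$ in $C^1(M)$ and $O(1)$ in $C^2(M)$.
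\end{lemma}

\begin{proof}
Given a function $\psi$, add $\psi_u$ to $h^{vv}$ and $-\psi_v$ to $h^{uv}=h^{vu}$. This changes $P_hG$ by $Q_u(\psi,G)$, where
\[
Q_a(\psi,G)=\psi_aG_{vv}-2\psi_vG_{av}-\psi_{vv}G_a .
\]
We take $\psi=\sum_{k\geq1}\lambda^{-k}\beta_k(p,\lambda u)$, with $\beta_1=\beta$ and $F_1=\Gamma$. The coefficient of $\lambda^{-k}$ in the equation is
\begin{gather*}
\partial_\theta\big(\cT\widetilde F_{k+1}+\beta_{k+1}F_{vv}\big)+R_k,\\
R_k=P_hF_k+\sum_{i=1}^k\big(Q_\theta(\beta_i,F_{k+1-i})+Q_u(\beta_i,F_{k-i})\big).
\end{gather*}
It vanishes for $k=0$ by \eqref{eq:transport}.

Let $k\geq1$, and suppose that $\beta_1,\dots,\beta_k$, $F_0,\dots,F_{k-1}$ and $\widetilde F_k$ are known. The function $\overline F_k$ enters $R_k$ only through $P_h\overline F_k+\partial_\theta\beta_1\,\partial_v^2\overline F_k$, and the second term has mean zero. So $\overline R_k=0$ is a wave equation for $\overline F_k$ with a known source supported in $K_R$, which we solve backward. Then $R_k$ is supported in $K_R\times\T$, and so is its primitive $\partial_\theta^{-1}R_k$ of mean zero. We integrate
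\[
\cT\widetilde F_{k+1}+\beta_{k+1}F_{vv}=-\partial_\theta^{-1}R_k
\]
with zero data at $v=-2R$. Here we choose $\beta_{k+1}$ by \eqref{eq:control}, with $J=(R,2R)$, so that $\widetilde F_{k+1}$ vanishes again at $v=2R$. Both functions have mean zero and are supported in $K_R\times\T$.

Finally we truncate both series at a high order. The resulting metric satisfies (N), and Lemma~\ref{lem:energy} removes the error.
\end{proof}

In general $\beta$ in \eqref{eq:transport} is not small, and $\Gamma$ cannot be prescribed. We overcome both problems by first sending a weak wave of high frequency across the region, which makes $F_{vv}$ large in all directions. This is in the spirit of Coron's return method \cite{Co}.

\begin{lemma}\label{lem:wave}
Let $u,u_*$ be eikonal on $C(120r)$, with $h(du,du_*)\neq0$. Put $R=6r$, and suppose that along the rays of $u_*$ the map $F$ spans on $(-2R,-R)$ and on $(R,2R)$. Let $\Gamma_0\in C_0^\infty(C(r)\times\T;\R^{n+2})$ have mean zero, and let $\eta>0$. Then there are a modification and a number $\lambda$ such that
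\[
|F'-F|+|\gamma'-\gamma|+|dF'-dF-\partial_\theta\Gamma_0(p,\lambda u)\,du|<\eta\quad\text{on }M .
\]
The modification is obtained by two applications of Lemma~\ref{lem:N}. In each, $b$ may be taken as small, and then the frequency as large, as we please.
\end{lemma}

\begin{proof}
Let $c(\theta)\in\R^{n+2}$ have components $\sqrt2\,j^{-2}\cos j\theta$, $1\leq j\leq n+2$, so that $\overline{c''\otimes c''}$ is the identity matrix.

We first use the phase $u_*$. Applying \eqref{eq:control} on both intervals, we find a solution of \eqref{eq:transport} with $\beta$ supported in $R\leq|v|\leq2R$ and $\Gamma=m_*^{-1/2}c(\theta)$ on $C(R)$. We multiply it by a small number $\eps>0$, and apply Lemma~\ref{lem:N} with a large frequency $\mu$. This changes $F$, $dF$ and $\gamma$ by $O(\eps)+o(1)$ as $\mu\to\infty$. The metric is unchanged for $|v|\leq6r$, so $u$ remains eikonal there.

Fix $\eps$, call the new map $F$ again, and pass to the coordinates belonging to $u$. By the $C^2$ estimate in Lemma~\ref{lem:N}, we have on $K_r$
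\[
H:=(\eps\mu)^{-1}F_{vv}=\alpha\,c''(\mu u_*)+O(\mu^{-1}),\qquad\alpha=m_*^{-1/2}(\partial_vu_*)^2 .
\]
Here $\partial_vu_*\neq0$. So for any fixed smooth vector function $f(p,\theta)$, integration by parts gives
\begin{equation}\label{eq:average}
\int_{-2r}^v\alpha^{-2}(H\otimes H)f\,dv'=\int_{-2r}^vf\,dv'+O(\mu^{-1}).
\end{equation}
In particular $F$ spans on $(r,2r)$ for large $\mu$. Take $\chi\in C_0^\infty(r,2r)$ with integral one, and put $Y_0=\sqrt m\,\Gamma_0$ and
\[
\beta=-2\sqrt m\,(\eps\mu)^{-1}\alpha^{-2}\,H\cdot\big(\partial_vY_0+\chi(v)z(u,y,\theta)\big).
\]
For $Y=\sqrt m\,\Gamma$, equation \eqref{eq:transport} reads $\partial_vY=\alpha^{-2}(H\otimes H)(\partial_vY_0+\chi z)$. We start with $Y=0$ at $v=-2r$. By \eqref{eq:average} there is a unique $z$ for which $Y=0$ at $v=2r$. It is smooth, has mean zero, and vanishes on the rays which miss the support of $Y_0$.

Again by \eqref{eq:average}, the functions $z$ and $Y-Y_0$ are $O(\mu^{-1})$, together with their $\theta$-derivatives. Also $\partial_\theta\beta=O(\mu^{-1})$. We fix $\mu$ large, and apply Lemma~\ref{lem:N} with the phase $u$.
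\end{proof}

\subsection{The spanning condition}
We shall assume the following property of a pair:
\begin{itemize}
\item[(H)] The causal future $J^+(p)$ of every point contains a whole slice, and $\ell\cdot F$ is nonconstant for every $\ell\in\R^{n+2}\setminus\{0\}$.
\end{itemize}
By uniqueness for the wave equation, (H) depends only on the pair at large times. It is therefore inherited by modifications.

\begin{lemma}\label{lem:generic}
Assume {\rm(H)}, and let $K$ be a compact subset of the interior of $M$. There is a sequence of modifications $(F',\gamma')$, with $\gamma'-\gamma$ supported in a fixed compact set and tending to zero in $C^\infty$, with the following property. For every null geodesic $c$ of $\gamma'$, parametrized by $t$, and at every point of $c$ in $K$, the vectors $(F'\circ c)^{(j)}$, $2\leq j\leq3n+3$, span $\R^{n+2}$.
\end{lemma}

In particular $F'$ spans on every interval, for every family of null rays in $K$.

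\begin{proof}
Fix a point $p$, a null geodesic $c$ through it, and a unit vector $\ell$. Put $\phi=\ell\cdot F$.

First, some future null geodesic from $p$ contains a point $p'\neq p$ with $d\phi(p')\neq0$. Otherwise $\phi-\phi(p)$ and $d\phi$ vanish on $\partial J^+(p)$, which is covered by such geodesics. The function equal to $\phi-\phi(p)$ on $J^+(p)$ and to zero elsewhere is then a $C^{1,1}$ solution which vanishes in the past. Hence it is zero, and this contradicts (H).

Now vary $h$ in the direction of a symmetric tensor $k$ supported near $p'$. The variation $\dot\phi$ is the backward solution of $P_h\dot\phi=-\dv(k\,d\phi)$. We claim that the $3n+2$ numbers $(\dot\phi\circ c)^{(j)}$ at $p$ can be prescribed arbitrarily. If not, all $\dot\phi$ are annihilated by a distribution
\[
\nu(f)=\sum_{j=2}^{J}a_j(f\circ c)^{(j)}\big|_p,\qquad a_J\neq0 .
\]
Let $\zeta$ be the forward solution of $P_h\zeta=\nu$. Then $0=\nu(\dot\phi)=\int k(d\phi,d\zeta)$. Since $k\,d\phi$ is an arbitrary vector field supported near $p'$, the distribution $\zeta$ is constant there.

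On the other hand, by \cite[Theorem 6.5.3]{DH} the difference of the forward and backward fundamental solutions is a Fourier integral distribution, associated with the null bicharacteristic relation, whose principal symbol vanishes nowhere. To the future of $p$, we obtain $\zeta$ by applying $\nu$ to it in the second variable. This multiplies the symbol by a nonzero multiple of $\xi(\dot c)^J$. So $\zeta$ is singular along each future null geodesic from $p$ whose initial covector $\xi$ satisfies $\xi(\dot c)\neq0$. Only $c$ itself fails this condition. Since $n\geq2$ and the singular support is closed, $\zeta$ is singular along all future null geodesics from $p$, and in particular at $p'$. This contradiction proves the claim.

The triples $(p,c,\ell)$ form a manifold of dimension $3n+1$. For nearby metrics we label $c$ by the direction of the orthogonal projection of $\dot c$ to the slice. By the claim and compactness, there is a finite dimensional space $\mathcal K$ of compactly supported tensors such that, for $h'=h+k$, the map
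\[
(k,p,c,\ell)\mapsto\big(\ell\cdot(F'\circ c)^{(j)}|_p\big)_{2\leq j\leq3n+3}\in\R^{3n+2}
\]
is a submersion for small $k\in\mathcal K$ and $p$ near $K$. Its zero set has dimension $\dim\mathcal K-1$, so its projection to $\mathcal K$ has measure zero. We let $k\to0$ outside this projection.
\end{proof}

\subsection{The eikonal equation}
The metric \eqref{eq:hlambda} has large derivatives, and might create caustics for the phases which are to be used later. The next lemma shows that it does not.

\begin{lemma}\label{lem:eikonal}
Let $h_\lambda$ have the form \eqref{eq:hlambda}, where $\overline b=0$, $B_\lambda\to0$ in $C^\infty$, and $Lu=h(du,du)=0$ on the support of $b$. Suppose that $u$ is part of a coordinate system near a compact set $Q$, and that $u'$ is a smooth function with $h(du,du')\neq0$ on $Q$. Then for large $\lambda$ there are smooth functions $z$ such that on $Q$
\begin{equation}\label{eq:eik}
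h_\lambda(du'+dz,du'+dz)=h(du',du'),
\end{equation}
and, uniformly as $\lambda\to\infty$,
\[
z=o(1),\qquad dz=-\frac{b(p,\lambda u)(Lu')^2}{2h(du,du')}\,du+o(1).
\]
\end{lemma}

\begin{proof}
Call the coordinates $(u,w)$. For small $z_w$, the implicit function theorem puts \eqref{eq:eik} in the form
\[
z_u=G_\lambda(u,\lambda u,w,z_w).
\]
Here $G_\lambda(u,\theta,w,\omega)$ converges in $C^\infty$ to a function $G$, and $G|_{\omega=0}=-b(Lu')^2/2h(du,du')$. In particular $\overline G|_{\omega=0}=0$. We multiply $G_\lambda$ by a cutoff in $(u,w,\omega)$ which equals one near $Q\times\{0\}$, and solve by characteristics, with $z=0$ for very negative $u$.

The characteristic equations are ordinary differential equations in the time $u$, with periodic dependence on $\lambda u$. By the averaging theorem, their solutions and the derivatives of these with respect to the initial point converge uniformly to those for $\overline G$. For $\overline G$ we have $\omega=z=0$ along the characteristics, and $w$ evolves by a flow of diffeomorphisms. So for large $\lambda$ the characteristics do not cross, and they define a smooth solution with $z,z_w\to0$. The formula for $z_u$ follows from the equation.
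\end{proof}

With $u=t$ and $b=0$, the lemma also applies to the perturbations of Lemma~\ref{lem:generic}.

\section{Global existence near a closed hypersurface}
We now turn to \eqref{eq:membrane}. For a hypersurface $\mathcal M\subset\R^{n+2}$ we write $S_s=\{x\in\R^{n+1}:(s,x)\in\mathcal M\}$ for its time slices, and we let $d_H$ be the Hausdorff distance.

\begin{theorem}\label{thm:main}
Let $n\geq2$ and $\eps_0>0$.

{\rm(A)} Let $\Sigma\subset\R^{n+1}$ be any smooth, closed, connected, embedded hypersurface. Then there is a properly embedded timelike $C^1$ hypersurface $\mathcal M\subset[0,\infty)\times\R^{n+1}$, with boundary $\{0\}\times S_0$, which solves \eqref{eq:membrane} in the sense of distributions. Its slices $S_s$ are embedded $C^1$ hypersurfaces diffeomorphic to $\Sigma$, whose normal speed is bounded by a constant less than one. Moreover
\[
d_H(S_s,\Sigma)<\eps_0\quad\text{for all }s\geq0,\qquad\lim_{s\to\infty}d_H(S_s,\Sigma)=0 .
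\]

{\rm(B)} Let $\Sigma$ be the unit sphere if $n$ is odd, and
\[
\Sigma=\big\{(z,w)\in\R^n\times\R:\ (|z|^2-\tfrac54)^2+w^2=1\big\}\cong S^1\times S^{n-1}
\]
if $n$ is even. Then there is a properly embedded timelike $C^1$ solution $\mathcal M\subset\R^{n+2}$ without boundary. Its slices are diffeomorphic to $\Sigma$, have normal speed bounded by a constant less than one, and satisfy $d_H(S_s,\Sigma)<\eps_0$ for all $s\in\R$.
\end{theorem}

\begin{proof}
The two parts correspond to the two cases of Section~2, with $T_0=-3$. Let $V$ be a smooth, bounded, time dependent vector field on $\Sigma$, with $V=0$ in case (B). We assume no bounds on its derivatives. Let $\gamma_*$ be the Lorentzian metric which equals $\kappa$ on the slices and has unit normal $e_0=\partial_t+V$. Put
\[
e=\gamma_*+2\,dt^2,\qquad D_*=\gamma_*+(n+1)\,dt^2 .
\]
We measure tensors by the Riemannian metric $e$. In a $\gamma_*$-orthonormal frame beginning with $e_0$ we have $D_*=\operatorname{diag}(n,1,\dots,1)$, which is positive definite and trace free. To a pair we associate
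\begin{gather*}
g=\la dF,dF\ra,\qquad D=\gamma-g,\\
\tau=h^{ab}g_{ab}-(n+1)|\det h|^{1/(n-1)}=-\frac{\vol_\gamma}{\vol}\,\tr_\gamma D ,
\end{gather*}
with components taken in such a frame. A pair with $D=0$ solves \eqref{eq:membrane}.

A {\it tolerance} is a positive continuous function $\eta(t)$ which is constant for $t\leq0$. An error is {\it negligible} if it can be made smaller than any given tolerance. The errors in Section~2 are of this kind, since in each single modification they vanish beyond a fixed time. Strict inequalities on $M$ are understood to hold with the margin of some tolerance, so they survive negligible errors.

We call a pair {\it regular} if it satisfies (H), if $dF$ is bounded, if on each set $\{t\leq T\}$ the map $F$ is bi-Lipschitz and $dF$ is uniformly continuous, and if
\begin{equation}\label{eq:G}
g>c_0\kappa\ \text{ on }T\Sigma,\qquad g(e_0,e_0)<-\tfrac12,\qquad-2(n+1)e<g<2e .
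\end{equation}
Here $c_0>0$ is a constant which stays fixed during the iteration. These inequalities confine $g$ to a compact set of Lorentzian forms. We let $N$ be the unit normal of $F$, and $\Phi=(dF,N)$. The theorem will be deduced from the following statement.

\begin{prop}\label{prop:main}
There is $\sigma=\sigma(n)>0$ with the following property. Let $(F_0,\gamma_0)$ be a regular pair, for some $c_0>0$, such that
\begin{equation}\label{eq:start}
|\gamma_0-\gamma_*|+|g_0+(n+1+\sigma)\,dt^2|\leq\sigma^2 .
\end{equation}
Let $M'=\{t\geq-1\}$ in case {\rm(A)}, and $M'=M$ in case {\rm(B)}. Then for every tolerance $\eta$ there is an injective timelike $C^1$ immersion $F$ of $M'$ which solves \eqref{eq:membrane}, with $|F-F_0|\leq\eta$, $dF$ bounded, and $g(e_0,e_0)\leq-\frac12$.
\end{prop}

\begin{proof}[Proof of the Proposition]
We describe two operations on regular pairs, and then alternate them. Below, $\eps_1=\eps_1(n)>0$ is a sufficiently small constant, and all cutoffs are supported in the interior of $M$.

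\medskip
{\bf Lowering the trace.} {\it Suppose that at each point $(\gamma,g)$ is within $\eps_1$ of $(\gamma_*,\gamma_*-\delta D_*)$ for some $\delta\in[0,1]$. Let $a\in C_0^\infty$ with $|a|\leq\eps_1$. Then there is a regular modification with $|\gamma'-\gamma|\leq C_1|a|$, $C_1=C_1(n)$, such that up to negligible errors $F'=F$, $dF'=dF$ and $\tau'=\tau-a^2$.}

Near any point choose $u$ with $e_0u=0$ and $du\neq0$, and a unit vector field $e_1$ tangent to the slices with $e_1u=0$. Cover $\supp a$ by small open sets, with multiplicity at most $n+2$, and use a partition of unity $\sum\chi_i^2=1$. Treating the pieces $\chi_ia$ in turn, we may assume that $a$ is supported in a set $C(R)$ as in Section~2, with $L=e_0$.

Let $\tau(s,z)$ be the value of $\tau$ when $g$ is kept fixed and $h$ is replaced by
\[
h+B,\qquad B=s(e_0\otimes e_1+e_1\otimes e_0)+z\,e_1\otimes e_1 .
\]
At $(\gamma_*,\gamma_*-\delta D_*)$ we have
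\[
\tau(s,z)=n+1+(1-\delta)z-(n+1)(1+z+s^2)^{1/(n-1)} ,
\]
so that $\tau_z<0$, $\tau_s=0$ and $\tau_{ss}<0$ at the origin. Hence the equation $\tau(s,z)=\tau(0,0)-w$ has a smooth solution $z(s,w)$, with $z=0$, $z_w>0$ and $z_{ss}<0$ at the origin. By compactness this remains true, with uniform bounds, at all nearby $(\gamma,g)$.

The function $a^{-2}\,\overline{z(a\varrho\cos\theta,a^2)}$ is smooth in $(a,\varrho)$, and equals $z_w+\frac14\varrho^2z_{ss}$ at $a=0$. It therefore has a bounded positive zero $\varrho$, depending smoothly on $a$ and on the point. With $s=a\varrho\cos\theta$ and $z=z(s,a^2)$ we obtain
\[
\overline B=0,\qquad B\,du=0,\qquad|B|\leq C|a|,\qquad\tau(s,z)=\tau-a^2\quad\text{for all }\theta .
\]
The assertion now follows from Lemma~\ref{lem:S}.

\medskip
{\bf Adding a trace free form.} {\it Suppose that $|\gamma-\gamma_*|\leq\eps_1$, and that $E$ is a smooth form with $\tr_\gamma E=0$ and $|E-D_*|\leq\eps_1$. Let $\zeta\in C_0^\infty$ with $|\zeta|\leq1$, and assume that $g+\zeta^2E$ satisfies \eqref{eq:G}. Then there is a regular modification such that, up to negligible errors, $F'=F$, $\gamma'=\gamma$, $g'=g+\zeta^2E$, and}
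\begin{equation}\label{eq:C1}
|dF'-dF|\leq C_2|\zeta||\Phi|,\qquad|\Phi'|\leq(1+C_2|\zeta|)|\Phi|,\qquad C_2=C_2(n,c_0).
\end{equation}

{\it (i): Reduction to a null square.} Locally, let $e^0,\dots,e^n$ be a $\gamma$-orthonormal coframe in which $D_*$ is close to $\operatorname{diag}(n,1,\dots,1)$. Consider the null covectors $\xi=-e^0+\omega$, where $\omega$ is one of $\pm e^i$ and $(\pm e^i\pm e^j)/\sqrt2$, for distinct $i,j\geq1$. Their squares span the trace free forms, and have average $\frac1n\operatorname{diag}(n,1,\dots,1)$. So $E$ is a combination of these squares with smooth, positive, bounded coefficients.

With a partition of unity as above, $\zeta^2E$ becomes a finite sum of terms $a^2\xi\otimes\xi$, each supported in a chart, with $a$ smooth and $|a|\leq C|\zeta|$. Dividing each term into equal parts, we make $|a|$ smaller than any given constant depending on $n,c_0$. The number of nonzero terms at a point is then bounded in terms of $n,c_0$. All partial sums lie between $0$ and $\zeta^2E$, so adding them to $g$ preserves \eqref{eq:G}. It is thus enough to add one term $a^2\xi\otimes\xi$.

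{\it (ii): Choice of the phases.} Let $\sum\chi_k^2=1$ be a partition of unity near $\supp a$, belonging to a lattice of points $p_k$ of mesh comparable to $r$. We take $\chi_k$ supported in the cylinder $C_k(r)$ centered at $p_k$. Divide the $p_k$ into classes, whose number depends only on $n$, so that within a class the $C_k(600r)$ are disjoint.

To each class assign two fields of covectors which are null for the current metric and as close to $\xi$ as we like. Since $n\geq2$, we can arrange that no two of all these fields are parallel at any point. Their mutual products are then bounded away from zero, independently of $r$.

For small $r$ we solve the eikonal equation with linear data on the slice through $p_k$. This gives functions $u_k,u_{k*}$ on $C_k(600r)$, whose differentials are within $O(r)$ of the values at $p_k$ of the two assigned fields. We fix $r$ so small that any two distinct functions $u,u'$ in this finite family satisfy
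\begin{equation}\label{eq:transversal}
|h(du,du')|\geq c>0\quad\text{on their common domain.}
\end{equation}

{\it (iii): The corrugations.} We treat the indices $k$ one after another. Suppose that $u_k,u_{k*}$ are eikonal for the current metric on $C_k(120r)$. We apply Lemma~\ref{lem:generic} on the closure of this set, and correct the phases as explained in (iv). Then Lemma~\ref{lem:wave} is applicable.

Put $a_k=\chi_ka$ and $q=g^{-1}(du_k,du_k)$, which is bounded by \eqref{eq:G}. As in Kuiper's construction we combine a normal and a tangential oscillation. Set
\[
A_1=a_k\varrho\cos\theta,\qquad A_2=\frac{a_k^2-A_1^2}{1+\sqrt{1+q(a_k^2-A_1^2)}},
\]
so that $A_1^2+2A_2+qA_2^2=a_k^2$. By the implicit function theorem there is a smooth function $\varrho=\varrho(qa_k^2)$, with $\varrho(0)=\sqrt2$, for which $\overline A_2=0$. We apply Lemma~\ref{lem:wave} to the function $\Gamma_0$ of mean zero defined by
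\[
\partial_\theta\Gamma_0=A_1N+A_2\,dF(g^{-1}du_k).
\]
The form induced by $dF+\partial_\theta\Gamma_0\,du_k$ is exactly $g+a_k^2\,du_k\otimes du_k$. The sum of these increments over $k$ is as close to $a^2\xi\otimes\xi$ as we like.

The frame $\Phi$ is an isometry from $(T_pM\oplus\R,\,g\oplus1)$ to Minkowski space, and $g$ lies in a compact set of Lorentzian forms. So up to negligible errors the new frame is $\Phi\circ(1+O(|a_k|))$. Since boundedly many $a_k$ are nonzero at a point, \eqref{eq:C1} follows.

The same formula shows that for $|a|$ small we have, in local coordinates,
\[
\big|\Phi(p)^{-1}\big(F'(p')-F'(p)\big)-(p'-p,0)\big|\leq\tfrac12|p'-p| .
\]
This holds whenever $p,p'\in\{t\leq T\}$ are closer than a distance which depends on $F$ and $T$, but not on the frequencies. For points further apart we use that $F'-F$ is negligible. So $F'$ is bi-Lipschitz on $\{t\leq T\}$, and the new pair is regular.

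{\it (iv): Correction of the phases.} Step (iii) changes the metric three times, once by Lemma~\ref{lem:generic} and twice by Lemma~\ref{lem:N}. After each change, every phase $u'$ still to be used must be made eikonal again on its own cylinder $C_j(120r)$. The exception is $u_k$ between the two halves of Lemma~\ref{lem:wave}, where no correction is needed.

We use Lemma~\ref{lem:eikonal}, with $Q$ the closure of $C_j(240r)$. After Lemma~\ref{lem:generic} we take $u=t$. After Lemma~\ref{lem:N} we take for $u$ the phase just used. In this case there is nothing to do unless the support of the change meets $C_j(120r)$. Then $Q\subset C_k(600r)$, where $u$ is defined and can be completed to a coordinate system by linear functions. The remaining hypothesis is \eqref{eq:transversal}.

We replace $u'$ by $u'+\chi z$, where $\chi$ is a fixed cutoff supported in $Q$ and equal to one on $C_j(120r)$. The domain of $u'$ is unchanged, and by \eqref{eq:eik} it is eikonal on $C_j(120r)$. Taking $b$ small and then the frequency large, we make this correction arbitrarily small in $C^1$. There are finitely many corrections, so \eqref{eq:transversal} and the closeness of the differentials to the assigned covectors persist. This completes the second operation.

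\medskip
{\bf The iteration.} Choose $\zeta_q\in C_0^\infty(\R)$, $q\geq1$, with $0\leq\zeta_q\leq1$ and $\zeta_{q+1}=1$ on $\supp\zeta_q$. We require that the supports lie in and exhaust $(-2,\infty)$ in case (A), and exhaust $\R$ in case (B). Put
\[
\zeta_0=0,\qquad\delta_{-1}=\delta_0=1,\qquad\delta_q(t)=\prod_{i=1}^q\big(1-\tfrac34\zeta_i(t)^2\big).
\]
At a given time, all the $\zeta_i$ after the first nonzero one are equal to one. Hence
\begin{equation}\label{eq:sum}
\sum_i\zeta_i\delta_{i-1}\leq\sum_i\zeta_i\sqrt{\delta_{i-1}}\leq3 .
\end{equation}
Fix $\eps\ll\eps_1$ and then $\sigma\ll\eps^2$, both depending only on $n$. We may assume $C_1\geq1$. We construct regular pairs $(F_q,\gamma_q)$ such that
\begin{gather}
|D_q-\delta_qD_*|<\eps\delta_q,\qquad0<\tau_q<2\sigma\delta_{q-1}^2,\label{eq:ind1}\\
|\gamma_q-\gamma_*|<2C_1\sqrt\sigma\Big(1+\sum_{i<q}\zeta_i\delta_{i-1}\Big).\label{eq:ind2}
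\end{gather}
For $q=0$ this follows from \eqref{eq:start}, which gives $D_0=D_*+O(\sigma)$ and $\tau_0=\sigma+O(\sigma^2)$.

Given $(F_q,\gamma_q)$, we first lower the trace, with
\[
a=\zeta_q\sqrt{\tau_q\big(\tfrac32-\tfrac9{16}\zeta_q^2\big)}\leq\sqrt{3\sigma}\,\zeta_q\delta_{q-1}.
\]
Denote the resulting quantities by $\gamma,g,D,\tau$. Since $\tau_q-a^2=\tau_q(1-\frac34\zeta_q^2)^2$, we have $0<\tau<2\sigma\delta_q^2$. Also $\gamma$ satisfies \eqref{eq:ind2} with $q+1$ in place of $q$. Since $\delta_{q-1}\leq4\delta_q$,
\begin{equation}\label{eq:middle}
|D-\delta_qD_*|<(\eps+C\sqrt\sigma\,\zeta_q)\,\delta_q .
\end{equation}

Next, define $E$ by letting $\frac34\delta_qE$ be the $\gamma$-trace free part of $D-\frac14\delta_qD_*$. We have $\tr_\gamma D=O(\sigma\delta_q^2)$, and $\tr_\gamma D_*=O(\sqrt\sigma)$ by \eqref{eq:sum} and \eqref{eq:ind2}. Therefore
\begin{equation}\label{eq:reset}
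\big|D-\tfrac34\delta_qE-\tfrac14\delta_qD_*\big|\leq C\sqrt\sigma\,\delta_q<\tfrac14\eps\delta_q,\qquad|E-D_*|\leq\eps_1 .
\end{equation}
Let $\zeta=\zeta_{q+1}(\frac34\delta_q)^{1/2}$. Then
\[
D-\zeta^2E=(1-\zeta_{q+1}^2)D+\zeta_{q+1}^2\big(D-\tfrac34\delta_qE\big).
\]
Where $\zeta_{q+1}<1$ we have $\zeta_q=0$. So by \eqref{eq:middle} and \eqref{eq:reset} this form differs from $\delta_{q+1}D_*$ by less than $\eps\delta_{q+1}$. It follows that $g+\zeta^2E$ is close to $\gamma_*-\delta_{q+1}D_*$, which gives the last two conditions of \eqref{eq:G}. The first holds because $E>0$. We may therefore add the trace free form $\zeta^2E$. This changes $\tau$ and $\gamma$ by negligible amounts, and yields $(F_{q+1},\gamma_{q+1})$.

\medskip
{\bf Convergence.} We take the negligible errors in the $q$-th round smaller than $2^{-q-1}\min(1,\eta)$. By \eqref{eq:C1} and \eqref{eq:sum}, the frames $\Phi_q$ are bounded uniformly on $M$ and in $q$. On compact subsets of $M'$ we have $\delta_q\leq C4^{-q}$. Hence on such sets $F_q$ converges in $C^1$ to a map $F$, the metrics $\gamma_q$ converge uniformly to a continuous Lorentzian metric $\gamma$, and $D_q\to0$. Thus $g=\gamma$, and passing to the limit in $P_{h_q}F_q=0$ gives \eqref{eq:membrane}.

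Finally, $|F_q(p)-F_q(p')|\geq c_q\operatorname{dist}(p,p')$ on $\{t\leq q\}$, for some $c_q>0$. For each $q\geq1$ we require that all later changes of the map add up to less than $c_q/4q$. Then $F$ separates the points of $\{t\leq q\}$ at distance at least $1/q$. So $F$ is injective.
\end{proof}

We return to the proof of the theorem. We need pairs to which the proposition applies.

\medskip
{\bf The starting pair in case (A).} Let $\iota$ be the inclusion of $\Sigma$ and $\kappa$ the induced metric. We work at first on $t\geq-4$. For small $\delta>0$ put
\[
s=\frac\delta{t+5},\qquad X=\frac{\sin(s\sqrt{-\Delta_\kappa})}{s\sqrt{-\Delta_\kappa}}\,\iota,\qquad\vartheta(t)=\frac{\delta^2}{(t+5)^4}.
\]
Since $\partial_t^2=\vartheta\,(\partial_s^2+\frac2s\partial_s)$, we have $X_{tt}=\vartheta\Delta_\kappa X$. Moreover $X\to\iota$ in $C^\infty(\Sigma)$ as $s\to0$. So $(t,X)$ is a bi-Lipschitz embedding, and it forms a pair with $h=-\partial_t\otimes\partial_t+\vartheta\kappa^{-1}$.

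This metric is far from satisfying \eqref{eq:start}, because the tension $\vartheta$ is small. We raise the tension to one, and balance the increase by fine shear flows along the hypersurface. All metrics in this step have the form
\[
h=-U\otimes U+S,\qquad U-\partial_t\ \text{ and }\ S>0\ \text{ tangent to the slices.}
\]
Using local orthonormal frames and partitions of unity, write $(1-\vartheta)\kappa^{-1}=\sum_iW_i\otimes W_i$ for $t\geq-3$. The sum is locally finite, of bounded multiplicity. Each $W_i$ is a unit vector field tangent to the slices, multiplied by a cutoff which is bounded by one and supported in a chart. We claim that one term $W\otimes W$ can be added to $S$ up to an arbitrarily small error, while $U$ changes by at most $C(n)$ and the map changes arbitrarily little in $C^1$.

Choose a smooth $f(\theta)$ with $\overline f=0$ and $\overline{f^2}=1$. We take it so close to a square wave that $f^2\leq2$ and $S+(1-f^2)W\otimes W\geq\frac12S$. Let $\sum\chi_k^2=1$ be a lattice partition of unity at a small scale $r$, with centers $p_k$. Since $n\geq2$, there are affine functions $u_k$ with $|\nabla_xu_k|=1$, such that $du_k$ annihilates $U$ and $W$ at $p_k$. Write $\widehat Y=Y-(Yu_k)\nabla_xu_k$ for the projection of a vector $Y$ to $\ker du_k$.

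We treat the $k$ in turn. If $h'=-U'\otimes U'+S'$ is the current metric, put
\[
L=\widehat{U'},\qquad Y=\chi_k\widehat W,\qquad B=-f\,(L\otimes Y+Y\otimes L)+(1-f^2)\,Y\otimes Y .
\]
Then $\overline B=0$, $B\,du_k=0$, and $h'+B=-U''\otimes U''+S''$, where
\[
U''=U'+fY,\qquad S''=S'+Y\otimes Y+f\big((U'-L)\otimes Y+Y\otimes(U'-L)\big).
\]
The supports have bounded overlap. So at each stage $U'-U$ is a bounded multiple of $W$ up to $O(r)$. It follows that $U'-L=O(r)$ on $C_k(20r)$, and that $S''=S'+\chi_k^2W\otimes W+O(r|\chi_k|)$. For a covector $\omega\neq0$ annihilating $L$ we thus have
\[
(h'+B)(\omega,\omega)=S'(\omega,\omega)+(1-f^2)\,\omega(Y)^2-\omega(U'-L)^2>0
\]
if $r$ is small. Hence $h'+B$ is a metric for which $L$ is timelike, and Lemma~\ref{lem:S} applies. This proves the claim.

We apply the claim to all the $W_i$, with summable errors. A given compact set meets the supports of only finitely many of the changes of metric. By Lemma~\ref{lem:S}, the remaining changes of the map can be made summable there in every $C^j$. The limit is therefore a smooth pair $((T,X'),\gamma_0)$, which we restrict to $t\geq-3$. Define $V$ by $U=\partial_t+V$. Then $V$ has a bound independent of the accuracy of the construction, and the quantity
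\begin{equation}\label{eq:small}
|\gamma_0-\gamma_*|+|(T,X')-(t,X)|+|d(T,X')-d(t,X)|
\end{equation}
is negligible.

We check (H). The function $T$ is unbounded, while $X'$ is bounded and immerses each slice, whose image therefore lies in no hyperplane. So no nontrivial combination of the components is constant.

For the first part of (H), let $m(t)$ be the flux of the divergence free field $-h_0\,dT$ through the slice $J_t$ of $J^+(p)$, and let $m_\infty$ be its flux through a whole slice. The flux density is comparable to $\vol_\kappa$. The field, normalized to have time component one, is close to $e_0$. It remains timelike when a spatial vector of length at most $\frac12$ is added. So for small $t'-t>0$, the set $J_{t'}$ contains the image under its flow of the $\frac14(t'-t)$-neighborhood of $J_t$. By the isoperimetric inequality on $(\Sigma,\kappa)$, the nondecreasing function $m$ has lower right derivative at least
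\[
c\,\min(m,m_\infty-m)^{1-1/n}.
\]
As $m>0$ after the time of $p$, it reaches $m_\infty$ in finite time. The closed set $J_t$ is then the whole slice.

We now put
\begin{equation}\label{eq:F0}
F_0=\big(\sqrt{n+1+\sigma}\;T,\ \rho X'\big).
\end{equation}
The bound on $V$ bounds $|dX|$ in advance. So we can first fix $\rho>0$ with $\rho|dX|\ll\sigma$, and then make \eqref{eq:small} much smaller than $\rho^2$ and $\sigma^2$. Then $(F_0,\gamma_0)$ is regular, with $c_0=\rho^2/2$, and satisfies \eqref{eq:start}.

\medskip
{\bf The starting pair in case (B).} We take $\gamma_0=\gamma_*=-dt^2+\kappa$, and define $F_0$ by \eqref{eq:F0} with $T=t$ and $\rho$ small. All hypotheses hold if $X'$ solves $X'_{tt}=\Delta_\kappa X'$ and the maps $X'(t,\cdot)$ lie in a compact set of smooth embeddings.

If $n$ is odd, we use the round metric on $S^n\subset\mathbb C^{(n+1)/2}$ and $X'=e^{i\sqrt n\,t}z$.

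Let $n$ be even, and $(s,z)\in S^1\times S^{n-1}$, where $S^{n-1}\subset\mathbb C^{n/2}$ has the round metric $g_S$. Let $\alpha$ be the form dual to the vector field $iz$. We take
\[
\kappa=\varrho(s)\big(ds^2+q^{-1}\alpha^2\big)+R^2(g_S-\alpha^2),\qquad\varrho=1+\delta\cos3s ,
\]
with positive constants $\delta,q,R$. For a function $W(s)$ we have
\[
\Delta_\kappa W=\frac{W''}\varrho,\qquad\Delta_\kappa(Wz)=\Big(\frac{W''-qW}\varrho-\frac{n-2}{R^2}\,W\Big)z .
\]
For $k=1,2$ consider the problem $-W''+qW=\Lambda\varrho W$ on the closed span of the functions $e^{i(k+3j)s}$, $j\in\mathbb Z$. When $\delta=q=0$, the eigenvalue $k^2$ is simple on this space. It continues analytically to an eigenvalue $\Lambda_k(q)$, whose eigenfunction is close to $e^{iks}$ in $C^1$. For $0\leq q\leq2\delta^2$, second order perturbation theory gives
\[
\Lambda_k(q)=k^2+q-\frac{\delta^2k^4}4\sum_\pm\frac1{(k\pm3)^2-k^2}+O(\delta^3)
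=k^2+q+\frac{\delta^2k^4}{2(4k^2-9)}+O(\delta^3).
\]
Consequently
\[
\sqrt{\Lambda_2(q)}-\sqrt{\Lambda_1(q)}-\sqrt{\Lambda_1(0)}=\tfrac{27}{70}\delta^2-\tfrac14q+O(\delta^3).
\]
For small $\delta$ this changes sign between $q=\delta^2$ and $q=2\delta^2$. Put $\omega_0=\Lambda_1(0)^{1/2}$ and $\omega_k=(\Lambda_k(q)+(n-2)R^{-2})^{1/2}$. For large $R$ we can then choose $q$ so that $\omega_2=\omega_0+\omega_1$.

Let $W_0,W_1,W_2$ be the corresponding eigenfunctions, which are close to $e^{is},e^{is},e^{2is}$. The map
\[
X'=\Big(\big(W_1e^{i\omega_1t}+\tfrac12W_2e^{i\omega_2t}\big)z,\ \operatorname{Im}\big(W_0e^{i\omega_0t}\big)\Big)
\]
solves the wave equation. Uniformly in $t$, it is within $O(\delta)$ in $C^1$ of
\[
X^\circ=\Big(e^{i(s+\omega_1t)}\big(1+\tfrac12e^{i(s+\omega_0t)}\big)z,\ \sin(s+\omega_0t)\Big).
\]
The maps $X^\circ(t,\cdot)$ lie in a compact family of diffeomorphisms onto $\Sigma$, and this family does not depend on $\delta$. So $X'$ has the required property for small $\delta$.

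\medskip
{\bf Conclusion.} Let $F$ be given by Proposition~\ref{prop:main}, for a small tolerance $\eta$ which tends to zero as $t\to\infty$. It is proper, because $F-F_0$ is bounded, and hence it is an embedding.

The vector $dF(e_0)$ is bounded, and $\la dF(e_0),dF(e_0)\ra\leq-\frac12$. Hence $|e_0F^0|\geq2^{-1/2}$, and the sign is positive because $F^0\to\infty$ as $t\to\infty$. So each integral curve of $e_0$ crosses $\{F^0=s\}$ exactly once, and transversally. Here $s$ is arbitrary in case (B). In case (A) we take $s\geq0$, and note that $F^0<0$ at $t=-1$. These level sets are therefore $C^1$ graphs over $\Sigma$. Moreover $dF(e_0)$ is proportional to a vector $(1,w)$ with $\sup|w|<1$, which bounds the normal speed.

Equation \eqref{eq:membrane} is invariant under dilations. We let $\mathcal M$ be the image of $\rho^{-1}F$, restricted to $F^0\geq0$ in case (A). If $\delta$ and $\eta$ are small, the spatial part of $\rho^{-1}F$ is within $\eps_0/2$ of a continuous family of diffeomorphisms onto $\Sigma$, namely $\iota$, $e^{i\sqrt n\,t}z$ or $X^\circ$. The preimages of a given point of $\Sigma$ under this family form a curve which meets every level set of $F^0$ in question. Hence $d_H(S_s,\Sigma)<\eps_0$. In case (A) the spatial part of $\rho^{-1}F$ tends uniformly to $\iota$ as $t\to\infty$, so $d_H(S_s,\Sigma)\to0$.
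\end{proof}

\begin{thebibliography}{99}

\bibitem{BHNO} Bellettini, G., Hoppe, J., Novaga, M., Orlandi, G., {\em Closure and convexity results for closed relativistic strings} Complex Anal. Oper. Theory 4(2010), 473--496

\bibitem{BNO} Bellettini, G., Novaga, M., Orlandi, G., {\em Lorentzian varifolds and applications to relativistic strings} Indiana Univ. Math. J. 61(2012), 2251--2310

\bibitem{Bou} Boukholkhal, A., {\em $C^1$-isometric embeddings of Riemannian spaces in Lorentzian spaces} arXiv:2407.19333

\bibitem{Bre} Brendle, S., {\em Hypersurfaces in Minkowski space with vanishing mean curvature} CPAM 55(2002), 1249--1279

\bibitem{Bren} Brenier, Y., {\em Non relativistic strings may be approximated by relativistic strings} Methods Appl. Anal. 12(2005), 153--167

\bibitem{Co} Coron, J.-M., {\em Control and Nonlinearity} American Mathematical Society, 2007

\bibitem{DS} De Lellis, C., Sz\'ekelyhidi, L., {\em Dissipative continuous Euler flows} Invent. Math. 193(2013), 377--407

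\bibitem{DH} Duistermaat, J. J., H\"ormander, L., {\em Fourier integral operators II} Acta Math. 128(1972), 183--269

\bibitem{EHHS} Eggers, J., Hoppe, J., Hynek, M., Suramlishvili, N., {\em Singularities of relativistic membranes} Geometric Flows 1(2015), 17--33

\bibitem{Ho} Hoppe, J., {\em Conservation laws and formation of singularities in relativistic theories of extended objects} arXiv:hep-th/9503069

\bibitem{JNO} Jerrard, R. L., Novaga, M., Orlandi, G., {\em On the regularity of timelike extremal surfaces} Commun. Contemp. Math. 17(2015), arXiv:1211.3162

\bibitem{Ku} Kuiper, N. H., {\em On $C^1$-isometric imbeddings I, II} Indag. Math. 17(1955), 545--556, 683--689

\bibitem{Lax} Lax, P. D., {\em Asymptotic solutions of oscillatory initial value problems} Duke Math. J. 24(1957), 627--646

\bibitem{Lin} Lindblad, H., {\em A remark on global existence for small initial data of the minimal surface equation in Minkowskian space time} Proc. AMS 132(2004), 1095--1102

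\bibitem{LR} Luk, J., Rodnianski, I., {\em Local propagation of impulsive gravitational waves} CPAM 68(2015), 511--624

\bibitem{MQ} Mao, S., Qu, P., {\em The null condition in elastodynamics leads to non-uniqueness} arXiv:2502.07521

\bibitem{Na} Nash, J., {\em $C^1$ isometric imbeddings} Ann. of Math. 60(1954), 383--396

\bibitem{Neu} Neu, J. C., {\em Kinks and the minimal surface equation in Minkowski space} Physica D 43(1990), 421--434

\bibitem{NT} Nguyen, L., Tian, G., {\em On smoothness of timelike maximal cylinders in three dimensional vacuum spacetimes} Class. Quantum Grav. 30(2013), arXiv:1201.5183

\bibitem{W} Wong, W. W. Y., {\em Singularities of axially symmetric time-like minimal submanifolds in Minkowski space} J. Hyperbolic Differ. Equ. 15(2018), arXiv:1607.06846

\end{thebibliography}
\end{document}
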